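\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\I}{\mathrm i}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title{Masses and symmetry of entire solutions for Liouville systems\\ beyond the Toda coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the finite-mass solutions of
$$-\Delta u_1=2e^{u_1}+\mu e^{u_2},\qquad -\Delta u_2=\mu e^{u_1}+2e^{u_2}\qquad\text{in }\R^2$$
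for $\mu<-1$, where the competition is stronger than in the $SU(3)$ Toda system. With no symmetry assumption, we prove that $\int e^{u_i}>4\pi(1-\mu)$. For $-2\cos\frac{2\pi}7\le\mu<-1$, this bound and the Pohozaev identity are necessary and sufficient for solvability with prescribed masses. We also prove that all solutions are radial when $\mu<-1$ is close to $-1$. Thus the nonradial solutions of the Toda system cannot be continued in $\mu$, which answers a question of Gladiali, Grossi and Wei.
\end{abstract}

\section{Introduction}
This paper is about the set of all smooth solutions of
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1=2e^{u_1}+\mu e^{u_2}&\text{in }\R^2\\
-\Delta u_2=\mu e^{u_1}+2e^{u_2}&\text{in }\R^2\\
m_i:=\dfrac1{4\pi}\displaystyle\int_{\R^2}e^{u_i}<+\infty,&i=1,2,
\end{cases}
\end{equation}
where $\mu>-2$. The masses $m_1,m_2$ always satisfy the Pohozaev identity
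\begin{equation}\label{poh}
m_1^2+m_2^2+\mu m_1m_2=m_1+m_2 .
\end{equation}
The two basic questions are which points of this ellipse are attained, and whether the solutions are radial.

In the cooperative case $\mu>0$ both were answered by Chanillo and Kiessling \cite{CK} and by Chipot, Shafrir and Wolansky \cite{CSW}. All solutions are radial, and they exist exactly when \eqref{poh} holds and $0<m_1,m_2<1$. For $\mu=-1$ one has the integrable $SU(3)$ Toda system. Jost and Wang \cite{JW} showed that its solutions form an $8$-parameter family with $m_1=m_2=2$, and most of them are \emph{nonradial}.

For $\mu<-1$ the literature is mainly devoted to special solutions. Gladiali, Grossi and Wei \cite{GGW} found radial branches bifurcating from the solutions with $u_1=u_2$ at
$$\mu_n=-2\,\frac{n^2+n-2}{n^2+n+2},\qquad \mu_2=-1,\quad\mu_3=-\frac{10}7,\quad\dots,$$
and Battaglia, Gladiali and Grossi \cite{BGG} found global nonradial branches at the same values. It is also shown in \cite{GGW} that radial solutions of the Toda system can be continued to $\mu$ near $-1$, and it is asked whether the nonradial ones can. Poliakovsky and Tarantello \cite{PT}, allowing a singular source, obtained necessary and sufficient conditions on the masses for \emph{radial} solvability. They pointed out the difficulty of extending mass inequalities to nonradial solutions, for which they have \eqref{poh} and the integrability conditions
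\begin{equation}\label{int}
2m_1+\mu m_2>1,\qquad \mu m_1+2m_2>1 .
\end{equation}

Our results concern arbitrary solutions. The first is a competitive counterpart of the solvability criterion of \cite{CSW}. Set
$$\mu_*=-2\cos\frac{2\pi}7=-1.2469\dots$$

\begin{theorem}\label{A}
Let $-2<\mu<-1$. Every solution of \eqref{sys} satisfies
\begin{equation}\label{low}
m_1>1-\mu,\qquad m_2>1-\mu .
\end{equation}
If $\mu_*\le\mu<-1$, then \eqref{sys} has a solution with masses $(m_1,m_2)$ if and only if \eqref{poh} and \eqref{low} hold.
\end{theorem}

The range of this criterion is optimal: for $\mu<\mu_*$ some pairs satisfying \eqref{poh} and \eqref{low} violate \eqref{int}.

Since there are nonradial solutions at $\mu=-1$ and near every $\mu_n$, $n\ge3$, one could expect symmetry to be lost for good once $\mu$ passes $-1$. This is not so.

\begin{theorem}\label{B}
There exists $\delta>0$ such that, for $-1-\delta<\mu<-1$, both components of every solution of \eqref{sys} are radially symmetric about the same point.
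\end{theorem}

No bound on the solution, and no closeness to a given Toda solution, is assumed. The theorem yields a classification.

\begin{corollary}\label{C}
Let $-1-\delta<\mu<-1$. The solutions of \eqref{sys} form a $4$-parameter family: the center $y\in\R^2$ and the values $u_1(y),u_2(y)\in\R$ are arbitrary and determine the solution.
\end{corollary}

\begin{corollary}\label{D}
Let $-1-\delta<\mu<-1$. If $m_1=m_2$, then $u_1\equiv u_2$. Consequently the global branches of \cite{BGG} issuing from $\mu_n$, $n\ge3$, remain in the region $\mu\le-1-\delta$.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{B} is written so as not to use the sign of $\mu+1$. Hence $-1$ is an isolated point of the set of couplings admitting nonradial solutions, and the question of \cite{GGW} has a negative answer. Our $\delta$ comes from a compactness argument and is not explicit; by \cite{BGG} it is at most $\frac37$. We do not determine its best value, nor the set of masses for $\mu<\mu_*$.
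\end{remark}

There are three obstacles to these results.
\begin{itemize}
\item The system is neither cooperative nor integrable, so neither moving planes nor explicit formulas are available.
\item The limit problem $\mu=-1$ has nonradial solutions, so passing to the limit in the equations gives no symmetry.
\item The solutions are not compact, even up to translations and dilations.
\end{itemize}
For the first, we attach to a solution a $U(3)$ connection which would be flat for $\mu=-1$. Its curvature is the difference of two rank one terms, whose total sizes are $|\mu+1|m_2$ and $|\mu+1|m_1$. These numbers bound the eigenvalue angles of the holonomy at infinity, one of which is $m_1-m_2$, and the resulting inequality is sharp. The flat connection of the Toda system is classical, see \cite{JW}. Holonomy was used by Mondello and Panov \cite{MP} to constrain the angles of spherical metrics, and by Lee, Li, Wei, Yang and Zhang \cite{LLWYZ} to find blow-up masses of Toda systems. General estimates of holonomy by curvature are in \cite{CVS}.

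For the second, we use the cubic differential which is holomorphic for the Toda system, one of the invariants used by Lin, Wei and Ye \cite{LWY}. In general its $\pb$-derivative is a multiple of $\mu+1$. Dividing by this factor, we get integral identities which pass to the limit $\mu\to-1$ but fail for a general Toda solution.

These identities also deal with the third obstacle. They exclude every kind of blow-up except a concentric tower of three bubbles, and their linearization shows that such a tower is exactly radial.

Section \ref{s2} collects notation and known facts. Section \ref{s3} contains the holonomy argument and Section \ref{s4} the integral identities. The limits as $\mu\to-1$ are described in Section \ref{s5}, and the main results are proved in Section \ref{s6}. The Appendix treats the radial solutions.

\section{Preliminaries and complex notation}\label{s2}
Throughout,
$$k=-\mu\in(0,2),\qquad\e=k-1,\qquad\{i,j\}=\{1,2\}.$$
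We write points of the plane as $z=re^{\I\theta}$, so that $\Delta=4\pa\pb$, and $B_s=B_s(0)$. Given a solution of \eqref{sys}, let $e_i=\frac14e^{u_i}$ and let $\nu_i$ be the measure with density $e_i/\pi$. Its total mass is $m_i$. Define
$$\Phi_i(z)=\int\log\frac{|z-w|^2}{1+|w|^2}\,d\nu_i(w),\qquad p_i(z)=\pa\Phi_i(z)=\int\frac{d\nu_i(w)}{z-w},\qquad\gamma_i=2m_i-km_j .$$

\begin{proposition}[\cite{PT}, Proposition 2.4]\label{asy}
Every solution satisfies \eqref{poh}, $\gamma_i>1$, and $u_i=-2\gamma_i\log r+O(1)$ as $r\to\infty$.
\end{proposition}

By Liouville's theorem for harmonic functions there are constants $c_i>0$ such that
\begin{equation}\label{rep}
e_i=c_ie^{-2\Phi_i+k\Phi_j},\qquad\pa u_i=-2p_i+kp_j,\qquad\pb p_i=e_i .
\end{equation}
The decay of $e_i$ and elliptic estimates on annuli give
\begin{equation}\label{dec}
zp_i\to m_i,\qquad\nabla^lp_i=O(r^{-1-l})\quad(l\ge0)\qquad\text{as }r\to\infty .
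\end{equation}
We shall use \eqref{poh} in the following three forms:
\begin{gather}
(\gamma_1-1)^2+(\gamma_2-1)^2+k(\gamma_1-1)(\gamma_2-1)=2+k,\label{p1}\\
m_j(m_j-1-k)=(m_i-1)(km_j-m_i),\label{p2}\\
4-\gamma_1-\gamma_2=(2+k)\frac{(m_1-m_2)^2}{m_1+m_2}.\label{p3}
\end{gather}
From $\gamma_i>1$, \eqref{p1} and \eqref{p3} we get
\begin{equation}\label{rough}
1<\gamma_i<3,\qquad m_i=\frac{2\gamma_i+k\gamma_j}{4-k^2}>\frac1{2-k},\qquad m_1+m_2\le\frac4{2-k}.
\end{equation}
The next lemma is the pointwise form of the Pohozaev identity.

\begin{lemma}\label{stress}
The functions $A_i=\pa p_i+p_i^2$ satisfy $\pb A_i=kp_je_i$ and
\begin{equation}\label{T}
A_1+A_2=kp_1p_2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{rep}, $\pb A_i=e_i(\pa u_i+2p_i)=kp_je_i$. Hence $A_1+A_2-kp_1p_2$ is holomorphic, and it vanishes at infinity by \eqref{dec}.
\end{proof}

We need the Brezis--Merle estimate for one component at a time.

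\begin{lemma}\label{BM}
For each $\eta<\frac12$ there is $C_\eta$ such that $\nu_i(B_s(y))\le\eta$ implies $s^2e_i\le C_\eta$ in $B_{s/2}(y)$.
\end{lemma}
\begin{proof}
We may take $B_s(y)=B_1$. Solve $-\Delta w=2e^{u_i}$ in $B_1$ with $w=0$ on $\pa B_1$. The right side has integral at most $8\pi\eta<4\pi$, so $e^w$ is bounded in $L^q$ for some $q>1$ by \cite[Theorem 1]{BM}. The function $u_i-w$ is subharmonic and at most $e^{u_i}$, hence bounded above in $B_{3/4}$. So $e^{u_i}$ is bounded in $L^q(B_{3/4})$, and we conclude by the local maximum principle for $-\Delta u_i\le2e^{u_i}$.
\end{proof}

Finally, for $a\in\C$ and $\lambda\ge0$ consider the probability measure
$$\sigma_{a,\lambda}=\frac1\pi\,\pa\pb\log\left(|z-a|^2+\lambda^2\right).$$
It is the Dirac mass $\delta_a$ if $\lambda=0$. If $(a,\lambda)\ne(0,0)$, then
\begin{equation}\label{mom}
\int z\,d\sigma_{a,\lambda}=a,\qquad\int\frac{d\sigma_{a,\lambda}}z=\frac{\bar a}{|a|^2+\lambda^2}.
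\end{equation}
By \cite{CL}, the positive integrable solutions of $\pa\pb\log f=-2f$ in $\R^2$ are the bubbles $f=\lambda^2(|z-a|^2+\lambda^2)^{-2}$, $\lambda>0$.

\begin{lemma}\label{nd}
Let $f$ be a bubble. A bounded solution of $\pa\pb v+2fv=0$ in $\R^2$ with $v(0)=0$ and $\nabla v(0)=0$ is zero.
\end{lemma}
\begin{proof}
Under stereographic projection $v$ becomes a first spherical harmonic, that is, a linear function on $\mathbb S^2$. A nonzero linear function does not vanish at its critical points.
\end{proof}

\section{The role of holonomy}\label{s3}
We start with a standard fact on paths of unitary matrices.

\begin{lemma}\label{eig}
Let $K(\theta)$, $0\le\theta\le2\pi$, be a continuous family of Hermitian $3\times3$ matrices, and let $g'=2\pi\I Kg$, $g(0)=\mathrm{Id}$. The eigenvalues of $g(2\pi)$ can be written as $e^{2\pi\I t_l}$, $l=1,2,3$, where
$$t_1+t_2+t_3=\int_0^{2\pi}\tr K,\qquad\int_0^{2\pi}\lambda_{\min}(K)\le t_l\le\int_0^{2\pi}\lambda_{\max}(K).$$
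\end{lemma}
\begin{proof}
The conclusion is stable under uniform limits of $K$, so we may assume that $K$ is a polynomial. Then $g$ is an analytic unitary family, and its eigenvalues $e^{2\pi\I t(\theta)}$ and orthogonal eigenprojections $\Pi(\theta)$ can be chosen analytic \cite[Chapter II, Theorem 1.10]{K}. Take $t(0)=0$. Differentiating $g\Pi=e^{2\pi\I t}\Pi$ and multiplying on the left by $\Pi$ gives $\Pi K\Pi=t'\Pi$. Thus $t'$ lies between the extreme eigenvalues of $K$, and the sum of the $t'$, with multiplicity, is $\tr K$.
\end{proof}

\begin{proposition}\label{hol}
If $k\ne1$, every solution of \eqref{sys} satisfies
$$-m_1<\frac{m_1-m_2}{k-1}<m_2 .$$
\end{proposition}
\begin{proof}
\textbf{Step 1: the connection.} Consider the skew-Hermitian $1$-form $\mathcal A=M\,dz-M^*d\bar z$, where
$$M=\begin{pmatrix}d_1&0&0\\ \sqrt{e_1}&d_2&0\\0&\sqrt{e_2}&d_3\end{pmatrix},\qquad
(d_1,d_2,d_3)=\frac12\left(p_1-\e p_2,\ p_2-p_1,\ \e p_1-p_2\right).$$
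Its curvature is
$$F=d\mathcal A+\mathcal A\wedge\mathcal A=-\left(\pb M+\pa M^*+[M,M^*]\right)dz\wedge d\bar z .$$
The matrix in parentheses is Hermitian and tridiagonal. Its entry in position $(i+1,i)$ is $\pb\sqrt{e_i}+\sqrt{e_i}\,(\bar d_i-\bar d_{i+1})$, which vanishes because $2(d_i-d_{i+1})=-\pa u_i$. Its diagonal is
$$(e_1-\e e_2,\ e_2-e_1,\ \e e_1-e_2)+(-e_1,\ e_1-e_2,\ e_2).$$
Therefore
\begin{equation}\label{curv}
F=-2\I\e\,\diag(e_2,0,-e_1)\,r\,dr\wedge d\theta .
\end{equation}

\textbf{Step 2: the holonomy at infinity.} Let $h_R$ be the holonomy along $\pa B_R$, namely the value at $2\pi$ of the solution of $\pa_\theta h=-\mathcal A(\pa_\theta)h$, $h(0)=\mathrm{Id}$. We have $\mathcal A(\pa_\theta)=\I(zM+\bar zM^*)$. Since $zp_i\to m_i$ and $r\sqrt{e_i}\to0$,
$$h_R\to\diag\left(e^{2\pi\I x_1},e^{2\pi\I x_2},e^{2\pi\I x_3}\right),\qquad
(x_1,x_2,x_3)=(\e m_2-m_1+2,\ m_1-m_2,\ m_2-\e m_1-2).$$
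The integers $\pm2$ have been inserted so that, by \eqref{rough},
\begin{equation}\label{x}
|x_2-x_1|=|\gamma_1-2|<1,\qquad|x_3-x_2|=|\gamma_2-2|<1,\qquad x_1+x_2+x_3=\e(m_2-m_1).
\end{equation}

\textbf{Step 3: the radial gauge.} Let $G(r,\theta)\in U(3)$ solve $\pa_rG=-\mathcal A(\pa_r)G$, $G(0,\theta)=\mathrm{Id}$, and let $\xi_1,\xi_2,\xi_3$ be the columns of $G^{-1}$. The form $\widetilde{\mathcal A}=G^{-1}\mathcal AG+G^{-1}dG$ has no $dr$ component, so
$$\pa_r\widetilde{\mathcal A}(\pa_\theta)=G^{-1}F(\pa_r,\pa_\theta)G,\qquad\widetilde{\mathcal A}(\pa_\theta)\big|_{r=0}=0 .$$
By \eqref{curv}, as $r\to\infty$ the matrix $-\widetilde{\mathcal A}(\pa_\theta)$ converges uniformly in $\theta$ to $2\pi\I\e(K_2-K_1)$, where
$$K_2(\theta)=\frac1\pi\int_0^\infty e_2\,\xi_1\xi_1^*\,r\,dr,\qquad K_1(\theta)=\frac1\pi\int_0^\infty e_1\,\xi_3\xi_3^*\,r\,dr .$$
These matrices are nonnegative and $\int_0^{2\pi}\tr K_i=m_i$. Since $\pa_rG^{-1}=G^{-1}\mathcal A(\pa_r)$, the components of $\pa_r\xi_1$ and $\pa_r\xi_3$ along $\xi_2$ have moduli $\sqrt{e_1}$ and $\sqrt{e_2}$. So neither $\xi_1$ nor $\xi_3$ stays in a fixed complex line along a ray. Hence each $K_i(\theta)$ has rank at least two, and $\lambda_{\max}(K_i)<\tr K_i$.

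The holonomies of $\mathcal A$ and $\widetilde{\mathcal A}$ are conjugate. Let $R\to\infty$ and apply Lemma \ref{eig} with $K=\e(K_2-K_1)$. After relabelling, we obtain numbers $t_l$ such that
$$t_l-x_l\in\mathbb Z,\qquad\sum_l(t_l-x_l)=0,\qquad-m_1<\frac{t_l}\e<m_2 .$$

It remains to see that $x_2=m_1-m_2$ lies between $\min t_l$ and $\max t_l$. This is clear if $t_l=x_l$ for all $l$. Otherwise $t_l\ge x_l+1$ and $t_{l'}\le x_{l'}-1$ for some $l,l'$, and then $t_{l'}<x_2<t_l$ by \eqref{x}.
\end{proof}

Together with \eqref{p3} and \eqref{rough}, the proposition shows that as $k\to1$, uniformly over all solutions,
\begin{equation}\label{near}
m_i\to2,\qquad\gamma_i\to2,\qquad4-\gamma_1-\gamma_2=O(\e^2).
\end{equation}

\section{Integral identities and the linearized system}\label{s4}
Set
$$S=e_2\left(\pa p_1+(k+1)p_1^2\right).$$

\begin{lemma}\label{id}
If $k\ne1$, then for $l=0,1$
\begin{equation}\label{ids}
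\int_{\R^2}z^lS=0,\qquad\int z^lp_2^2\,d\nu_1=\int z^lp_1^2\,d\nu_2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{rep} and Lemma \ref{stress},
\begin{align*}
\pb(\pa A_2+p_2A_2)&=e_2\left(k\pa p_1+k^2p_1^2+A_2-kp_1p_2\right)=e_2\left(k\pa p_1+k^2p_1^2-A_1\right)=(k-1)S,\\
\pb(p_2A_1)&=e_2A_1+ke_1p_2^2=S+k\left(e_1p_2^2-e_2p_1^2\right).
\end{align*}
The functions under $\pb$ are $O(r^{-3})$ by \eqref{dec}. Multiply by $z^l$ and use Stokes' theorem.
\end{proof}

The failure of radial symmetry about the origin is measured by the real functions
$$V_i=\pa_\theta\Phi_i=\I(zp_i-\bar z\bar p_i),\qquad v_i=\pa_\theta u_i .$$
They have zero mean on every circle $\pa B_s$, tend to zero at infinity, and solve the linearized system
\begin{equation}\label{lin}
\pa\pb V_i=e_iv_i,\qquad v_i=-2V_i+kV_j .
\end{equation}
We write $V=(V_1,V_2)$. Since $\pa\pa_\theta=(\pa_\theta+\I)\pa$, applying $\pa_\theta+2\I$ to \eqref{T} gives
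\begin{equation}\label{H}
H:=\pa^2V_1-\pa u_1\,\pa V_1=-\left(\pa^2V_2-\pa u_2\,\pa V_2\right).
\end{equation}
In the same way
\begin{equation}\label{Sd}
\dot S:=(\pa_\theta+2\I)S=v_2S+e_2\left(\pa^2V_1+2(k+1)p_1\pa V_1\right).
\end{equation}
Integrating by parts in $\theta$, we get for every bounded radial function $\varphi$
\begin{equation}\label{rot}
\int_{\R^2}\varphi z^l\dot S=\I(2-l)\int_{\R^2}\varphi z^lS,\qquad l=0,1 .
\end{equation}

\begin{lemma}\label{W}
The function $W=\pa H-\pa(u_1+u_2)H$ satisfies $\pb W=-2\e(e_1+e_2)H$.
\end{lemma}
\begin{proof}
From \eqref{lin},
$$\pb H=e_1\pa v_1+(2e_1-ke_2)\pa V_1=k(e_1\pa V_2-e_2\pa V_1).$$
Using both expressions in \eqref{H}, we obtain $(\pa-\pa u_1-\pa u_2)\pb H=-k(e_1+e_2)H$. It remains to add $-\pa\pb(u_1+u_2)H=(2-k)(e_1+e_2)H$.
\end{proof}

\section{The limit configurations}\label{s5}
In this section we take a sequence of solutions with $k\to1$, $k\ne1$. We omit the index of the sequence and pass to subsequences freely. Constants $C$ do not depend on the index.

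By \eqref{near}, $\nu_i$ converges vaguely in $\R^2$ to a measure $\nu_i^\infty$ of mass at most $2$. Let $\Sigma_i$ be its set of atoms and $\Sigma=\Sigma_1\cup\Sigma_2$. Define $\Phi_i^\infty$ and $p_i^\infty$ from $\nu_i^\infty$ as in Section \ref{s2}.

By Lemma \ref{BM}, every atom has mass at least $\frac12$, and $e_i$ is locally bounded outside $\Sigma_i$. The kernel defining $\Phi_i$ tends to zero as $w\to\infty$. Hence $\Phi_i\to\Phi_i^\infty$ in $L^1_{loc}(\R^2)$ and in $C^1_{loc}(\R^2\setminus\Sigma_i)$. The constants in \eqref{rep} are then bounded, say $c_i\to c_i^\infty\ge0$, and the convergence is smooth outside $\Sigma$. There
\begin{equation}\label{limd}
e_i\to e_i^\infty=c_i^\infty e^{-2\Phi_i^\infty+\Phi_j^\infty},
\end{equation}
and \eqref{T} holds for $p_1^\infty,p_2^\infty$ with $k=1$.

We shall also use the following consequence of $\pa\pb e_i=e_i(|\pa u_i|^2-2e_i+ke_j)$:
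\begin{equation}\label{cac}
\int\varphi\,e_i|\pa u_i|^2\le\int\left(e_i\,\pa\pb\varphi+2\varphi e_i^2\right),\qquad0\le\varphi\in C_c^\infty(\R^2).
\end{equation}

\begin{lemma}\label{tail}
Suppose that $\nu_i^\infty(\R^2)=2$ for one index $i$. There is $s_0$ such that, for $r,s\ge s_0$,
$$e_i\le Cr^{-7/2},\qquad|p_i|\le\frac Cr,\qquad\int_{\R^2\setminus B_s}r\,e_i\left(|\pa u_i|^2+|p_j|^2+r^{-2}\right)\le Cs^{-5/2}.$$
\end{lemma}
\begin{proof}
Since $m_i\to2$, there is a fixed ball $B_L$ with $\nu_i(B_L)\ge\frac{19}{10}$ and $\nu_i(\R^2\setminus B_L)\le\frac14$. Lemma \ref{BM} gives $r^2e_i\le C$ for $r\ge2L$. Split the integrals defining $p_i$ and $\Phi_i$ over $B_L$, $B_{r/2}(z)$ and the rest of the plane. For large $r$ we find $|p_i|\le C/r$ and $\Phi_i\ge\frac{19}{10}\log r^2-C$.

On the other hand $\Phi_j\le m_j\log(1+r^2)$, because $|z-w|^2\le(1+|z|^2)(1+|w|^2)$. Now \eqref{rep} and \eqref{near} give the bound on $e_i$. The last estimate follows from \eqref{cac} on dyadic annuli and from $kp_j=\pa u_i+2p_i$.
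\end{proof}

\begin{lemma}\label{ode}
Suppose that $p_i^\infty=P'/P$, where $(P;\phi_1,\phi_2)$ is one of
$$(z;\ z^2,\ 1),\qquad\left(z^2-1;\ (z-1)^2,\ (z+1)^2\right),\qquad(z^2;\ z^2,\ z).$$
Then $g=e^{\Phi_j^\infty}$ is a positive multiple either of $|\phi_2|^2$, or of $|\phi_1-a\phi_2|^2+\lambda^2|\phi_2|^2$ with $a\in\C$, $\lambda\ge0$.
\end{lemma}
\begin{proof}
Outside $\Sigma$, equation \eqref{T} reads
\begin{equation}\label{L}
\mathcal Lg:=P\,\pa^2g-P'\pa g+P''g=0 .
\end{equation}
The functions $\phi_1,\phi_2$ solve it, and their Wronskian is a nonzero multiple of $P$. By variation of constants, $g=\phi_1\bar\psi_1+\phi_2\bar\psi_2$ with $\psi_1,\psi_2$ holomorphic outside $\Sigma$. As $g$ is real, $\bar\phi_1\mathcal L\psi_1+\bar\phi_2\mathcal L\psi_2=0$. This relation and its $\pb$-derivative give $\mathcal L\psi_1=\mathcal L\psi_2=0$.

So $g$ is a Hermitian form in $(\phi_1,\phi_2)$ with a constant matrix $Q$. Since $g>0$ and
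$$0\le g^2\,\pa\pb\log g=|\phi_1\phi_2'-\phi_1'\phi_2|^2\det Q$$
outside $\Sigma$, the matrix $Q$ is nonnegative. Completing the square proves the claim.
\end{proof}

\begin{proposition}\label{alt}
After translating, rotating and dilating each solution, and possibly exchanging the components, one of the following holds.
\begin{itemize}
\item[(a)] $\Sigma=\emptyset$, and $(u_1,u_2)$ converges in $C^\infty_{loc}(\R^2)$ to a solution of \eqref{sys} with $\mu=-1$.
\item[(b)] $\nu_1^\infty=\delta_0$, $\Sigma_2=\emptyset$, and $e_2^\infty=4r^2(1+r^4)^{-2}$.
\end{itemize}
\end{proposition}
\begin{proof}
We look at the smallest scale at which both components are present. Namely, we translate and dilate so that
$$\max_{y\in\R^2}\min_i\nu_i(B_1(y))=\min_i\nu_i(B_1)=\frac14 .$$
Then both limit measures are nonzero and $\Sigma_1\cap\Sigma_2=\emptyset$. If $\Sigma=\emptyset$, then $c_1^\infty,c_2^\infty>0$ and we have (a). Assume from now on that $\Sigma_1\ne\emptyset$.

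\medskip
\textbf{Step 1: the atoms.} Let $y\in\Sigma_i$ have mass $\beta\ge\frac12$. Near $y$ the measure $\nu_j^\infty$ has bounded density, so $\Phi_j^\infty$ and $p_j^\infty$ are bounded and $\pa p_j^\infty$ is square integrable there. By \eqref{limd}, $e_i^\infty\ge C^{-1}c_i^\infty|z-y|^{-4\beta}$ near $y$. Integrability forces $c_i^\infty=0$, so $\nu_i^\infty$ is purely atomic. Now \eqref{T} gives
$$\pa p_j^\infty=\frac{\beta-\beta^2}{(z-y)^2}+O\left(\frac1{|z-y|}\right),$$
whence $\beta=1$.

In particular $\nu_1^\infty$ consists of one or two unit masses. After a fixed similarity, $p_1^\infty=P'/P$ with $P=z$ or $P=z^2-1$. Since $\nu_2^\infty$ is nonzero and has no atom at the zeros of $P$, Lemma \ref{ode} shows that
$$e^{\Phi_2^\infty}=c\left(|\phi_1-a\phi_2|^2+\lambda^2|\phi_2|^2\right),\qquad(a,\lambda)\ne(0,0).$$

\textbf{Step 2: the second identity in \eqref{ids} passes to the limit.} We have $p_i\to p_i^\infty$ locally uniformly outside $\Sigma_i$. So it suffices to control $\int(1+r)|p_i|^2d\nu_j$ near $\Sigma_i$ and near infinity.

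Near $y\in\Sigma_i$ the functions $e_j$ and $p_j$ are uniformly bounded, and $e_j^\infty\le C|z-y|^2$ by \eqref{limd}. From \eqref{cac} and $kp_i=\pa u_j+2p_j$ we get, for small $s$,
$$\limsup\int_{B_s(y)}|p_i|^2d\nu_j\le Cs^2 .$$
Next, one of the limit measures has mass $2$: it is $\nu_2^\infty$ if $P=z$, and $\nu_1^\infty$ otherwise. Lemma \ref{tail} then gives, for large $s$,
$$\int_{\R^2\setminus B_s}r\left(e_1|p_2|^2+e_2|p_1|^2\right)\le\frac Cs .$$
Therefore
\begin{equation}\label{idl}
\int z^l(p_2^\infty)^2d\nu_1^\infty=\int z^l(p_1^\infty)^2d\nu_2^\infty,\qquad l=0,1 .
\end{equation}

\textbf{Step 3: $P=z^2-1$ is impossible.} By \eqref{L}, $p_2^\infty(\pm1)=\pm1$. So the left side of \eqref{idl} is $2$ for $l=0$ and $0$ for $l=1$. In the variable $\zeta=\frac{z-1}{z+1}$,
$$(p_1^\infty)^2=\frac{\zeta^{-2}-2+\zeta^2}4,\qquad z(p_1^\infty)^2=\frac{\zeta^{-2}+2\zeta^{-1}-2\zeta-\zeta^2}4 .$$
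The measure $\nu_2^\infty$ becomes $\frac1\pi\pa\pb\log(|\zeta^2-a|^2+\lambda^2)$, up to a possible atom at $\zeta=1$, where both integrands vanish. The latter measure is even, and its image under $\zeta\mapsto\zeta^2$ is $2\sigma_{a,\lambda}$. By \eqref{mom}, the two equations \eqref{idl} become
$$\frac{\bar a}{|a|^2+\lambda^2}+a=6,\qquad\frac{\bar a}{|a|^2+\lambda^2}-a=0 .$$
Both terms must equal $3$, whereas their product is at most $1$.

\medskip
\textbf{Step 4: $P=z$.} Now $p_2^\infty(0)=0$, and the image of $\nu_2^\infty$ under $z\mapsto z^2$ is $2\sigma_{a,\lambda}$. So \eqref{idl} with $l=0$ and \eqref{mom} give $a=0$. A fixed dilation makes $\lambda=1$, and this is (b).
\end{proof}

\section{Proof of the main theorems}\label{s6}

\begin{proof}[Proof of Theorem \ref{A}]
Let $k>1$. Proposition \ref{hol} says that $m_1<km_2$ and $m_2<km_1$. Since $m_i>1$ by \eqref{rough}, identity \eqref{p2} turns these inequalities into \eqref{low}.

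Conversely, let $\mu_*\le\mu<-1$ and let $(m_1,m_2)$ satisfy \eqref{poh} and \eqref{low}. By \eqref{p2}, $\frac1k<\frac{m_1}{m_2}<k$. Lemma \ref{rad} in the Appendix provides a radial solution with this ratio of masses. A pair of positive numbers satisfying \eqref{poh} is determined by its ratio, so this solution has masses $(m_1,m_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that there is a sequence of solutions with $k\to1$, $k\ne1$, none of which is radial about any point. Then $V\not\equiv0$, wherever the origin is placed. We rule out both cases of Proposition \ref{alt}.

\medskip
\textbf{Step 1: case (a) does not occur.} The limit solution has masses $(2,2)$ by \cite{JW}. Lemma \ref{tail} and elliptic estimates give $|\nabla^le_i|\le C_l(1+r)^{-7/2-l}$. After a bounded translation we may assume that $\int z\,d\nu_1=0$. Since $e_iv_i=\pa_\theta e_i$, we have
$$\int_{\R^2}e_iv_i=0,\qquad\int_{\R^2}z\,e_1v_1=0 .$$

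Divide $V$, and with it $v_i$, $H$ and $W$, by $\|V\|_\infty$. We use the representation
$$V_i(z)=\frac1\pi\int_{\R^2}\log\left|1-\frac wz\right|^2e_i(w)v_i(w)\,dw .$$
It first gives $|V|\le C/r$. Hence $|e_iv_i|\le C(1+r)^{-9/2}$, and expanding the kernel to second order gives
$$V_1=2\re(bz^{-2})+O(r^{-5/2}),\qquad|b|\le C .$$
Similarly $\pa u_i=-\gamma_i/z+O(r^{-2})$. These expansions are uniform along the sequence, and they can be differentiated, by elliptic estimates on annuli. Thus
$$H=(6-2\gamma_1)bz^{-4}+O(r^{-9/2}),\qquad W=(\gamma_1+\gamma_2-4)(6-2\gamma_1)bz^{-5}+O(r^{-11/2}).$$
By Lemma \ref{W}, Stokes' theorem and \eqref{near},
\begin{equation}\label{orth}
\int_{\R^2}z^l(e_1+e_2)H=
\begin{cases}
0,&0\le l\le3,\\[1mm]
\dfrac{\pi(4-\gamma_1-\gamma_2)(6-2\gamma_1)b}{2\e}=O(\e),&l=4 .
\end{cases}
\end{equation}

We pass to the limit and keep the same notation. The uniform decay ensures that $\|V\|_\infty=1$ and that all five integrals in \eqref{orth} vanish. Moreover $W$ is holomorphic and decays, so $W=0$. This means that $H=e_1e_2\bar h$ with $h$ entire. As $e_i$ is comparable to $r^{-4}$ at infinity, $h$ is a polynomial of degree at most $4$. Then
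$$\int_{\R^2}(e_1+e_2)e_1e_2|h|^2=\int_{\R^2}h\,(e_1+e_2)H=0,$$
so $H=0$.

Consequently $\pa V_1=e_1\bar q$ with $q$ entire, and $q=q_1z+q_0$ because $\pa V_1=O(r^{-3})$. Since $v_1$ is real, \eqref{lin} gives $v_1=q'+q\,\pa u_1$. This tends to $-q_1$ at infinity, so $q_1=0$. Then $v_1=-2q_0/z+O(r^{-2})$, which is real only if $q_0=0$. Hence $V_1=v_1=0$, and so $V_2=0$. This contradicts $\|V\|_\infty=1$.

\medskip
\textbf{Step 2: the three scales in case (b).} By the \emph{limit at scale $s$} we mean the limit, in the sense of Section \ref{s5}, of the solutions $u_i(sz)+2\log s$. From Lemma \ref{tail} and $\Sigma_2=\emptyset$,
\begin{equation}\label{e2}
e_2\le C(1+r)^{-7/2}\qquad\text{in }\R^2 .
\end{equation}

After a translation tending to zero, the maximum of $u_1$ in $B_{1/2}$ is attained at the origin. In particular $v_1(0)=0$ and $\nabla v_1(0)=0$. Let $\tau=e_1(0)^{-1/2}\to0$. By \cite{CL}, the limit densities at scale $\tau$ are $(1+r^2)^{-2}$ and $0$. Hence, for every $L$,
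\begin{equation}\label{inner}
\nu_1(B_{L\tau})\to\frac{L^2}{1+L^2}.
\end{equation}

Define $R$ by $\nu_1(B_R)=\frac54$; then $R\to\infty$. At scale $R$ the second limit measure is $2\delta_0$. The first has mass at most $\frac54$ in $B_1$ and at least $\frac54$ in $\overline{B_1}$. By Lemma \ref{ode} with $P=z^2$, it is
\begin{equation}\label{outer}
\delta_0+\sigma_{a,\lambda},\qquad(a,\lambda)\ne(0,0).
\end{equation}
The scales $\tau$, $1$ and $R$ thus account for all the mass. So at any scale $s$ with
\begin{equation}\label{neck}
\tau\ll s\ll1,\qquad1\ll s\ll R\qquad\text{or}\qquad R\ll s,
\end{equation}
both limit measures are supported at the origin.

Put $\rho=r+\tau$. If $8\tau\le r\le\frac23R$, the ball $B_{r/2}(z)$ lies in $B_R\setminus B_{4\tau}$, so its $\nu_1$-measure is at most $\frac13$ by \eqref{inner}. Lemma \ref{BM}, the choice of $\tau$ and \eqref{e2} give $\rho^2(e_1+e_2)\le C$ in $B_{2R/3}$. If $\lambda>0$, this holds in all of $\R^2$, by \eqref{outer} and Lemma \ref{tail} at scale $R$. From the definition of $p_i$ and elliptic estimates,
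\begin{equation}\label{pest}
|\nabla^lp_i|\le C_l\,\rho^{-1-l}\qquad\text{in }\overline{B_{R/2}},\text{ and in }\R^2\text{ if }\lambda>0 .
\end{equation}
Finally, \eqref{inner} implies $\Phi_1\le\frac32\log\rho+C$ in $B_1$, where $\Phi_2$ is bounded. By \eqref{rep},
\begin{equation}\label{e2in}
e_2\le C\rho\qquad\text{in }B_1 .
\end{equation}

\textbf{Step 3: the localized identity.} Set $\Lambda=1$ if $\lambda=0$, and $\Lambda=\|V\|_\infty$ if $\lambda>0$. In both cases $|V|\le C\Lambda$ in $\overline{B_{R/2}}$, by \eqref{pest}. Let $\varphi$ be a radial cutoff, equal to $1$ in $B_{R/8}$ and supported in $B_{R/4}$, with $|\nabla\varphi|\le C/R$. We claim that
\begin{equation}\label{loc}
\left|\int_{\R^2}\varphi z^l\dot S\right|\le C\Lambda R^{-5/2},\qquad l=0,1 .
\end{equation}
By \eqref{ids} and \eqref{rot}, we may replace $\varphi$ with $1-\varphi$.

If $\lambda>0$, Schauder estimates for \eqref{lin} and \eqref{pest} give $|\dot S|\le C\Lambda e_2r^{-2}$, and \eqref{e2} proves the claim. If $\lambda=0$, we use \eqref{rot} to replace $\dot S$ with $S$ and integrate by parts the term containing $\pa p_1$. The result is bounded by
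$$C\int_{\R^2\setminus B_{R/8}}r\,e_2\left(|\pa u_2|^2+|p_1|^2+r^{-2}\right),$$
and Lemma \ref{tail} proves the claim.

\medskip
\textbf{Step 4: a weighted estimate.} Let $\omega(r)=\max\{1,r\}^{3/2}$. We show that
\begin{equation}\label{key}
N:=\max_{\overline{B_{R/2}}}\frac{|V|}\omega\le C\Lambda R^{-3/2}.
\end{equation}
Suppose instead that $NR^{3/2}/\Lambda\to\infty$, and let $y$ be a maximum point. Then $\omega(|y|)\le C\Lambda/N$, so $|y|\ll R$. Choose $s=\tau$ if $|y|=O(\tau)$, $s=1$ if $|y|$ has a finite positive limit, and $s=|y|$ in the remaining cases.

By \eqref{lin} and \eqref{pest}, the functions $V(sz)/(N\omega(s))$ converge smoothly on compact subsets of $\R^2\setminus\{0\}$, and of $\R^2$ if $s=\tau$. The limit $\hat V$ is not identically zero and has zero mean on every circle about the origin. Put $\hat v_i=-2\hat V_i+\hat V_j$.

\smallskip
\emph{Case $s=|y|$.} By \eqref{neck}, $\hat V$ is harmonic in $\R^2\setminus\{0\}$. It is bounded either by $1$ or by $r^{3/2}$. Expanding in Fourier series, we get $\hat V=0$.

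\smallskip
\emph{Case $s=\tau$.} Here $\hat V$ is bounded and $\hat V_2$ is harmonic, so $\hat V_2=0$. Moreover $\hat v_1$ vanishes at the origin with its gradient. By Lemma \ref{nd}, $\hat v_1=0$, and so $\hat V=0$.

\smallskip
\emph{Case $s=1$.} Here $|\hat V|\le\omega$, so the singularity at the origin is removable. The function $\hat V_1$ is harmonic, hence $\hat V_1=2\re(cz)$ for some $c\in\C$. Also
$$\pa\pb\hat v_2+2e_2^\infty\hat v_2=0,\qquad e_2^\infty=\frac{4r^2}{(1+r^4)^2}.$$
Let $\chi=\frac{1-r^4}{1+r^4}$. In the Fourier mode $l\ge1$, the solutions that are regular at the origin are the multiples of $z^l(l+2\chi)$. For $l\ge3$ they grow like $r^l$, which is too fast. Thus
$$\hat v_2=2\re\left(b_1z(1+2\chi)+b_2z^2(1+\chi)\right),\qquad b_1,b_2\in\C .$$

Pass to the limit in \eqref{H}, multiply by $z$ and let $z\to0$. Since $p_1^\infty=1/z$ and $p_2^\infty$ is smooth, we get $\pa\hat V_2(0)=2\pa\hat V_1(0)=2c$. Therefore $3b_1=\pa\hat v_2(0)=-3c$.

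Next, Schauder estimates give $|\dot S|\le CNe_2\,\omega\rho^{-2}$ in $B_{R/4}$. By \eqref{e2} and \eqref{e2in},
$$N^{-1}|\varphi z^l\dot S|\le C\min\{r^{-1},r^{-3}\},\qquad l=0,1 .$$
Divide \eqref{loc} by $N$. Using \eqref{Sd} and dominated convergence, we obtain
$$\int_{\R^2}z^le_2^\infty\left(\frac{\hat v_2}{z^2}+\frac{4c}z\right)=0,\qquad l=0,1 .$$
As $\int e_2^\infty\chi=0$, these equations say that $b_2=0$ and $b_1+4c=0$. Together with $b_1=-c$, they give $\hat V=0$.

Each case is contradictory, so \eqref{key} holds.

\medskip
\textbf{Step 5: conclusion.} By \eqref{key}, any limit of $V(Rz)/\Lambda$ is $O(r^{3/2})$ at the origin.

If $\lambda=0$, then $a\ne0$ and, by \eqref{outer}, $V_1(Rz)\to\pa_\theta\log|z-a|^2$ away from $0$ and $a$. This function has nonzero gradient at the origin, a contradiction.

If $\lambda>0$, choose $y$ with $|V(y)|=\Lambda$. By \eqref{key}, $|y|\ge R/C$. If $|y|\gg R$, then $V(|y|z)/\Lambda$ converges to a nonzero bounded harmonic map on $\R^2\setminus\{0\}$ with zero circular means, which is impossible. So $|y|$ is comparable to $R$, and $V(Rz)/\Lambda$ converges to a bounded $\hat V\not\equiv0$. It extends smoothly to the origin, where it vanishes with its gradient. The component $\hat V_2$ is harmonic, hence zero. By \eqref{outer}, Lemma \ref{nd} applies to $\hat v_1=-2\hat V_1$, so $\hat V_1=0$ as well. This contradiction completes the proof.
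\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Combine Theorem \ref{B} with the first part of Lemma \ref{rad}. The center is unique, because $u_1+u_2$ is strictly superharmonic and so decreases strictly with the distance from any center.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
If $m_1=m_2$, then $\gamma_1=\gamma_2=2$ by \eqref{p3}. For any $y\in\C$, the functions $u_i(y+1/z)-4\log r$ are bounded near the origin, so they extend to a solution of \eqref{sys}. This solution is radial about some point. Hence, with $\psi=u_1-u_2$, the function
$$\psi(y+1/z)=\psi(y)+2\re\frac{\pa\psi(y)}z+O(r^{-2})$$
is constant on large concentric circles. It follows that $\nabla\psi(y)=0$. As $y$ is arbitrary, $\psi$ is constant, and it is zero because the masses are equal.

The solutions on the branches of \cite{BGG} have equal masses. By \cite{CL}, the only solution with $u_1=u_2$ in their symmetry classes is the one from which they bifurcate. So these branches do not meet the strip $-1-\delta<\mu<-1$, and the last assertion follows from their connectedness.
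\end{proof}

\appendix
\section{Appendix. The masses of the radial solutions}
The following lemma is the analogue, without a singular source, of the radial existence results of \cite{PT}. We include a short proof.

\begin{lemma}\label{rad}
Let $1<k<2$. For any prescribed values $u_1(0),u_2(0)$ there is exactly one solution of \eqref{sys} which is radial about the origin. If $k\le2\cos\frac{2\pi}7$, the ratio $m_1/m_2$ of these solutions takes every value in $(\frac1k,k)$.
\end{lemma}
\begin{proof}
Local existence and uniqueness are standard. Put $t=\log r^2$, $y_i=\nu_i(B_r)$ and $w_i=r^2e_i$. Then
\begin{equation}\label{dyn}
\dot y_i=w_i,\qquad\dot w_i=w_i(1-2y_i+ky_j),\qquad w_1+w_2=y_1+y_2-y_1^2-y_2^2+ky_1y_2,
\end{equation}
where the last relation follows by integration. Since $w_i>0$ and $k<2$, it shows that $y_1,y_2$ are bounded. So the solution is global and has finite masses.

\medskip
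\textbf{Step 1: continuity of the masses.} Take $u_1(0)=0$ and $u_2(0)=\alpha$. The pair $m(\alpha)=(m_1,m_2)$ lies on the closed arc $\Gamma$ of the ellipse \eqref{poh} where $\gamma_1,\gamma_2\ge1$. Along $\Gamma$ we have $(\gamma_1-1)dm_1+(\gamma_2-1)dm_2=0$, so $\Gamma$ is the graph of a strictly decreasing function. Both masses are lower semicontinuous in $\alpha$ by Fatou's lemma. Hence both are continuous.

\medskip
\textbf{Step 2: the limit $\alpha\to-\infty$.} For bounded $r$ we have $y_1\to r^2/(4+r^2)$ and $y_2\to0$. Fix $t_0$ such that $y_1(t_0)\ge\frac78$ for $\alpha$ very negative, and define $t_\alpha\to+\infty$ by $y_2(t_\alpha)=\frac14$. On $[t_0,t_\alpha]$ we have $\dot w_1\le-w_1/4$. Therefore $w_1(t_\alpha)\to0$ and, by dominated convergence, $y_1(t_\alpha)\to1$.

By \eqref{dyn} and continuous dependence, the trajectory starting at time $t_\alpha$ converges to one with $y_1\equiv1$ and $\dot y_2=y_2(1+k-y_2)$. So there are times at which $(y_1,y_2)\to(1,1+k)$. Integrating $\frac d{dt}(w_1-y_1+y_1^2)=ky_2\dot y_1$, we get
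$$m_1(m_1-1)=k\int_{\R}y_2\dot y_1\,dt\ge k\left(1+k-o(1)\right)\left(m_1-1-o(1)\right).$$
As $m_1>\frac1{2-k}>1$, this gives $\liminf m_1\ge k+k^2$.

\medskip
\textbf{Step 3: conclusion.} The point $m^*=(k+k^2,1+k)$ satisfies \eqref{poh}. At this point $\gamma_1=k+k^2>1$ and
$$\gamma_2-1=1+2k-k^2-k^3 .$$
The only positive root of this polynomial is $2\cos\frac{2\pi}7$. So $m^*\in\Gamma$ exactly when $k\le2\cos\frac{2\pi}7$. In that case Step 2 and the monotonicity of $\Gamma$ give $\liminf m_1/m_2\ge k$ as $\alpha\to-\infty$. The ratio equals $1$ at $\alpha=0$, so it takes every value in $[1,k)$. Exchanging the components gives the remaining values.
\end{proof}

For $k>2\cos\frac{2\pi}7$ we have $\gamma_2<1$ at $m^*$. The points of the ellipse with ratio slightly less than $k$ then satisfy \eqref{low}, by \eqref{p2}, but violate \eqref{int}. This proves the optimality of $\mu_*$ stated after Theorem \ref{A}.

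\begin{thebibliography}{99}
\bibitem{BGG} L. Battaglia, F. Gladiali and M. Grossi, Nonradial entire solutions for Liouville systems, arXiv:1701.02948.
\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.
\bibitem{CK} S. Chanillo and M. K.-H. Kiessling, Conformally invariant systems of nonlinear PDE of Liouville type, \emph{Geom. Funct. Anal.} 5 (1995), 924--947.
\bibitem{CVS} S. Chanillo and J. Van Schaftingen, Estimates of the amplitude of holonomies by the curvature of a connection on a bundle, arXiv:1905.01869.
\bibitem{CL} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, \emph{Duke Math. J.} 63 (1991), 615--622.
\bibitem{CSW} M. Chipot, I. Shafrir and G. Wolansky, On the solutions of Liouville systems, \emph{J. Differential Equations} 140 (1997), 59--105.
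\bibitem{GGW} F. Gladiali, M. Grossi and J. Wei, On a general $SU(3)$ Toda system, \emph{Calc. Var. Partial Differential Equations} 54 (2015); arXiv:1407.7217.
\bibitem{JW} J. Jost and G. Wang, Classification of solutions of a Toda system in $\R^2$, \emph{Int. Math. Res. Not.} (2002), 277--290.
\bibitem{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{LLWYZ} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang, Degree counting for singular $SU(3)$ Toda systems, arXiv:2611.40595.
\bibitem{LWY} C.-S. Lin, J. Wei and D. Ye, Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources, \emph{Invent. Math.} 190 (2012), 169--207.
\bibitem{MP} G. Mondello and D. Panov, Spherical metrics with conical singularities on a 2-sphere: angle constraints, \emph{Int. Math. Res. Not.} (2016), 4937--4995.
\bibitem{PT} A. Poliakovsky and G. Tarantello, On non-topological solutions for planar Liouville systems of Toda-type, \emph{Comm. Math. Phys.} 347 (2016); arXiv:1508.00149.
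\end{thebibliography}

\end{document}
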